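\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\T}{\mathsf T}
\newcommand{\h}{\mathsf h}
\newcommand{\wt}{\mathsf w}
\numberwithin{equation}{section}

\title{A short proof of the Gao--Mu theorem on\\ zero-sum subsequences of cross number $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T(C_n)$ be the least length that forces a sequence over the cyclic
group of order $n$ to have a zero-sum subsequence of cross number $1$.
Gao and Mu showed that $\T(C_n)$ equals $2n-1$ for odd $n$ and $3n/2-1$
for even $n$. We give a short, self-contained proof that treats both
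parities in one induction.
\end{abstract}

\section{Introduction and main results}

How many integers are needed to guarantee that some of them have a sum
divisible by $n$, while their greatest common divisors with $n$ add up to
exactly $n$? An integer $g$ has order $n/\gcd(g,n)$ in
$C_n=\mathbb Z/n\mathbb Z$, so this is a question about cross numbers.

The \emph{cross number} of a sequence $g_1\cdot\ldots\cdot g_\ell$ over a
finite abelian group $G$ is $\sum_{i=1}^{\ell}1/\ord(g_i)$. Write $\T(G)$
for the least $\ell$ such that all sequences of $\ell$ terms from $G$ have
a zero-sum subsequence of cross number $1$. This analogue of the
Erd\H{o}s--Ginzburg--Ziv constant is due to Gao, Hui, Jiang, Li and
Wang~\cite{GHJLW}, who computed $\T(C_n)$ for prime powers and for some
other odd $n$. Gao and Mu~\cite{GM} settled the cyclic case, and
Qi~\cite{Qi} has since extended their method to groups of higher rank.

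\begin{theorem}[Gao--Mu]\label{thm:main}
Let $n$ be a positive integer. Then $\T(C_n)=2n-1$ if $n$ is odd, and
$\T(C_n)=3n/2-1$ if $n$ is even.
\end{theorem}

Throughout, we put
\[
m=\begin{cases}n,&n\text{ odd},\\ n/2,&n\text{ even},\end{cases}
\]
so that the theorem reads $\T(C_n)=n+m-1$. The lower bound comes from the
example $g^{n-1}\cdot(-g)^{m-1}$ of~\cite[Lemma~3.1]{GHJLW}, where $g$
generates $C_n$. A subsequence of cross number $1$ has the form
$g^{n-j}\cdot(-g)^j$ with $1\le j\le m-1$, and its sum $-2jg$ is nonzero
because $\ord(2g)=m$.

The upper bound is proved in~\cite{GM} by separate inductions for odd and
even $n$. These rely on the Lemke--Kleitman theorem~\cite{LK} and on three
applications of an inverse theorem for zero-sum subsequences of prescribed
length~\cite[Lemma~2.2]{GHPS}. We use neither result. Our main point is
that a subsequence having zero-sum parts of every weight up to about $n/2$
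can be built greedily, even when no term is repeated often. This removes
the structural analysis of~\cite{GM} for odd $n$ and for $4\mid n$. For
$n\equiv2\pmod4$ it leaves one paragraph, based on a weak inverse
statement that the same greedy construction supplies. Everything we need is
proved below, including the Erd\H{o}s--Ginzburg--Ziv theorem.

Several ideas are taken from~\cite{GM}: the use of divisors as weights,
the shift into $2C_n$, the merging of $p$ terms and the estimates it
yields, the principle of completing a zero-sum subsequence to weight $n$,
and the pairing of neighbouring residues. The greedy construction goes back
to Gao~\cite{Gao96} (see also Yu~\cite{Yu}), and Mu, Qi and
Yang~\cite[Lemma~3.5]{MQY} use it in nearly the present form for a problem
in rank two.

Section~2 contains the additive lemmas and reduces
Theorem~\ref{thm:main} to a weighted statement,
Proposition~\ref{prop:weighted}. Sections~3 and~4 prove that statement.

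\section{Notation and preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $\tau(a)$
for the number of positive divisors of $a$. The letter $p$ stands for a
prime. Sequences are unordered and written multiplicatively: $T\mid S$
means that $T$ is a subsequence of $S$, and $ST^{-1}$ is its complement.
The length of $S$ is $|S|$, and the largest multiplicity of a term is
$\h(S)$. A sequence is \emph{zero-sum free} if no nonempty subsequence has
sum $0$.

A \emph{weighted sequence} over $C_m$ is a sequence
$S=(a_1,d_1)\cdot\ldots\cdot(a_\ell,d_\ell)$, where $a_i\in C_m$ and the
$d_i$ are positive integers. The term $(a,d)$ has \emph{weight} $d$ and
\emph{value} $da$. The sum and the weight of $S$ are
\[
\sigma(S)=\sum_{i=1}^{\ell}d_ia_i\in C_m,\qquad
\wt(S)=\sum_{i=1}^{\ell}d_i.
\]
In an ordinary sequence every term has weight $1$. To \emph{translate} $S$
by $x\in C_m$ is to replace each $(a,d)$ by $(a-x,d)$. This subtracts
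$\wt(T)x$ from the sum of each subsequence $T$, and so preserves that sum
whenever $m\mid\wt(T)$.

Call a weighted sequence $P$ \emph{complete} if it has a zero-sum
subsequence of weight $j$ for every $j\in[0,\wt(P)]$. Directly from the
definition,
\begin{equation}\label{eq:extend}
\text{if $P$ is complete, $\sigma(T)=0$ and $\wt(T)\le\wt(P)+1$, then
$PT$ is complete.}
\end{equation}

The next four lemmas are essentially known. They concern sets and ordinary
sequences, and hold for every positive integer $m$.

\begin{lemma}[Scherk~\cite{Scherk}]\label{lem:scherk}
Let $A_1,\ldots,A_r\subseteq C_m$ each contain $0$. Suppose that
$a_1+\cdots+a_r=0$ with $a_i\in A_i$ only when all $a_i$ are $0$. Then
$\sum_{i=1}^r(|A_i|-1)\le m-1$.
\end{lemma}

\begin{proof}
It is enough to show that $|A+B|\ge|A|+|B|-1$ for two such sets, and to
apply this successively to $A=A_1+\cdots+A_{i-1}$ and $B=A_i$. We use
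induction on $|B|$, the case $B=\{0\}$ being clear. Let $0\ne b\in B$.
Since $0\in A\setminus(A+b)$, some $a\in A$ has $a+b\notin A$. Put
$A'=A\cup(a+B)$ and $B'=B\cap(A-a)$. Both sets contain $0$, and
\[
A'+B'\subseteq A+B,\qquad |A'|+|B'|=|A|+|B|,\qquad |B'|<|B|.
\]
If $(a+b_1)+b_2=0$ with $b_1\in B$ and $b_2\in B'$, then $a+b_2\in A$
gives $b_1=a+b_2=0$, and hence $a=b_2=0$. So $A',B'$ again satisfy the
hypothesis, and the induction applies.
\end{proof}

If $r\ge\h(Z)$, the terms of a sequence $Z$ can be \emph{dealt} into $r$
sets, each without repeated terms, whose sizes differ by at most $1$.
To do so, list equal terms consecutively and distribute the list
cyclically.

\begin{lemma}[Bovey--Erd\H{o}s--Niven~\cite{BEN}]\label{lem:free}
If $Z$ is zero-sum free over $C_m$ and $|Z|\ge2m/3$, then
$\h(Z)\ge2|Z|-m+1$.
\end{lemma}

\begin{proof}
Deal $Z$ into $r=\max\{\h(Z),\lceil|Z|/2\rceil\}$ sets. Each has size
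$i\in\{1,2\}$ and has $2i$ distinct subset sums, counting $0$.
Lemma~\ref{lem:scherk}, applied to these sets of subset sums, gives
$2|Z|-r\le m-1$. Thus $r\ge2|Z|-m+1\ge|Z|/2+1$, which forces $r=\h(Z)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $V$ be a sequence over $C_m$ in which $0$ occurs $\h(V)$ times. Then
$V=PZ$, where $P$ is complete, $|Z|\le m-1$, and $Z$ has no nonempty
zero-sum subsequence of length at most $|P|+1$.
\end{lemma}

\begin{proof}
Let $P$ be a longest complete subsequence of $V$, and let $Z=VP^{-1}$. The
last assertion follows from~\eqref{eq:extend}; in particular, $0$ is not a
term of $Z$. Since $0^{\h(V)}$ is complete, $|P|\ge\h(V)$. Deal $Z$ into
$\h(V)$ sets and adjoin $0$ to each. As $Z$ has no nonempty zero-sum
subsequence of length at most $\h(V)$, Lemma~\ref{lem:scherk} applies and
gives $|Z|\le m-1$.
\end{proof}

Part~(i) below is the Erd\H{o}s--Ginzburg--Ziv theorem~\cite{EGZ}. For
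results of the type of part~(ii), see~\cite{Gao97}.

\begin{lemma}\label{lem:egz}
Let $V$ be a sequence over $C_m$ with no zero-sum subsequence of
length~$m$.
\begin{enumerate}
\item[(i)] We have $|V|\le2m-2$.
\item[(ii)] If $|V|\ge5m/3-1$, then two distinct elements each occur at
least $2|V|-3m+3$ times in~$V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $V$ and write $V=PZ$ as in Lemma~\ref{lem:greedy}. The
hypothesis gives $|P|\le m-1$, which proves~(i). In~(ii), both $|P|$ and
$|Z|$ are at least $|V|-m+1\ge2m/3$. A nonempty zero-sum subsequence of
$Z$ would have length between $2m/3$ and $m$, so a zero-sum subsequence of
$P$ would extend it to length $m$. Hence $Z$ is zero-sum free. By
Lemma~\ref{lem:free}, some nonzero element occurs at least
$2|Z|-m+1\ge2|V|-3m+3$ times, and $0$ occurs in $V$ at least as often.
\end{proof}

We can now state the weighted form of the upper bound. It combines the two
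parts of~\cite[Proposition~2.5]{GM}.

\begin{proposition}\label{prop:weighted}
Let $S$ be a weighted sequence of length $n+m-1$ over $C_m$, all of whose
terms have weight dividing $n$. Then $S$ has a zero-sum subsequence of
weight $n$.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Only the upper bound remains. Represent $n+m-1$ given elements of $C_n$ by
integers $g_i=d_ic_i$, where $d_i=\gcd(g_i,n)$. We need a set $I$ of
indices with $\sum_{i\in I}d_i=n$ and $n\mid\sum_{i\in I}g_i$. For odd
$n$, apply Proposition~\ref{prop:weighted} to the terms $(c_i,d_i)$.

Let $n$ be even. If $c_i$ is even, then $n/d_i$ is odd, because
$\gcd(c_i,n/d_i)=1$. Replacing $g_i$ by $g_i+n$ in that case, we may assume
that every $c_i$ is odd, say $c_i=2a_i+1$.
Proposition~\ref{prop:weighted}, applied to the terms $(a_i,d_i)$, gives
$I$ with $\sum_{i\in I}d_i=n$ and $m\mid\sum_{i\in I}d_ia_i$. Then
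$\sum_{i\in I}g_i=2\sum_{i\in I}d_ia_i+n$ is divisible by $2m=n$.
\hfill$\Box$

\section{Heavy terms}

Call a term of weight $d\mid n$ \emph{heavy} if $\gcd(d,m)>1$, and
\emph{light} otherwise. The weight of a light term divides $n/m$. It is
therefore $1$, except that it may be $2$ when $n=2m$ with $m$ odd.

Proposition~\ref{prop:weighted} is clear for $m=1$, that is, for $n\le2$.
So we assume $m\ge2$ from now on.

\begin{lemma}\label{lem:heavy}
Let $S$ be a counterexample to Proposition~\ref{prop:weighted} with $n$ as
small as possible. Then the number $M$ of its heavy terms is at most
$(m+1)/4$.
\end{lemma}

\begin{proof}
For $p\mid m$, let $X_p$ count the terms whose weight is divisible by $p$,
so that $M\le\sum_{p\mid m}X_p$.

Fix $p\mid m$. By Lemma~\ref{lem:egz}(i) for $C_p$, among any $2p-1$ terms
of a common weight $d$ there are $p$ terms $(a_1,d),\ldots,(a_p,d)$ with
$a_1+\cdots+a_p=pa$ for some $a\in C_m$. If $p\nmid d$, merge them into the
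term $(a,pd)$. This preserves sum and weight, and $pd\mid n$. Continue
until at most $2p-2$ terms remain of each weight prime to $p$, and discard
these, say $L$ terms in all.

Now replace each term $(a,pe)$ by $(a\bmod m/p,\,e)$. The resulting
weighted sequence over $C_{m/p}$ has no zero-sum subsequence of weight
$n/p$, since one would lift to a zero-sum subsequence of $S$ of weight
$n$. The modulus attached to $n/p$ is $m/p$, so the minimality of $n$
gives
\[
X_p+\frac{n+m-1-X_p-L}{p}\le\frac{n+m}{p}-2,
\qquad\text{that is,}\qquad (p-1)X_p+2p-1\le L.
\]
We bound $L$ in two ways. First, $L\le(2p-2)\tau_p$, where $\tau_p$ counts
the divisors of $n$ prime to $p$. Hence
\begin{equation}\label{eq:first}
X_p<2\tau_p\le\tau(n).
\end{equation}
Second, we discarded at most $M-X_p$ heavy terms, and at most $2p-2$ terms
of each light weight. Hence
\begin{equation}\label{eq:second}
pX_p\le\begin{cases}M-1,&m\text{ even},\\ M+2p-3,&m\text{ odd}.\end{cases}
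\end{equation}

Let $q$ be the largest odd divisor of $m$, let $k$ be the number of its
prime divisors, and put $\lambda=\sum_{p\mid q}1/p$. For $k=1,2,3$ we have
$\lambda\le1/3,\ 8/15,\ 71/105$, respectively. Note also that
$\tau(b)/b\le\tau(a)/a$ whenever $a\mid b$, since $\tau(pa)\le2\tau(a)$.

If $k\ge4$, then~\eqref{eq:first} gives
\[
M\le(k+1)\tau(n)\le
(k+1)\,\frac{2^4}{3\cdot5\cdot7\cdot11}\Bigl(\frac2{13}\Bigr)^{k-4}n
<\frac n8\le\frac m4.
\]

Let $k\le3$ and let $m$ be odd. By~\eqref{eq:second},
$X_p\le2+(M-3)/p$, and summing over $p$ gives
$M\le3+(2k-3)/(1-\lambda)$. Thus $M\le1,5,12$ for $k=1,2,3$, while
$(m+1)/4\ge1,4,26$. The case $k=2$, $M=5$ cannot occur, since both $X_p$
would then be at most $2$.

Finally, let $k\le3$ and let $m$ be even. By~\eqref{eq:second} we have
$M\ge1$ and $M\le X_2+\lambda(M-1)$. Bounding $X_2$ by~\eqref{eq:second}
and by~\eqref{eq:first} gives
\[
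M\le\Bigl(\frac12+\lambda\Bigr)(M-1)
\qquad\text{and}\qquad M<\frac{2\tau(q)}{1-\lambda}.
\]
So $\lambda>1/2$, and either $k=3$ or the prime divisors of $q$ are $3$
and $5$. For $q\in\{15,45\}$ the two inequalities give $31\le M<26$, which
is absurd. Therefore $q$ is divisible by $75$, by $135$, or by three
distinct odd primes. In each case $\tau(q)\le2q/25$, and so
$M<\frac{105}{34}\cdot\frac{4q}{25}<q/2\le m/4$.
\end{proof}

\section{Odd and even order}

The next lemma plays the role of~\cite[Lemma~4.1]{GM}, for both parities.
Because heavy terms are few, a standard argument on long zero-sum free
sequences (compare~\cite{Gao00}) takes the place of the Lemke--Kleitman
theorem.

\begin{lemma}\label{lem:completion}
Let $S$ be as in Proposition~\ref{prop:weighted}, with $M\le(m+1)/4$ heavy
terms. If $S$ has a complete subsequence of weight at least $n/2-1$, then
$S$ has a zero-sum subsequence of weight $n$.
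\end{lemma}

\begin{proof}
Let $P\mid S$ be complete and of largest weight. We may assume that
$\wt(P)\le n-1$, so there is $R\mid SP^{-1}$ with $|R|=m$. It suffices to
find a nonempty zero-sum $T\mid R$ with $\wt(T)\le n$. Indeed,
\eqref{eq:extend} and the choice of $P$ then give
\[
\wt(T)\ge\wt(P)+2\ge n-\wt(P),
\]
so a zero-sum subsequence of $P$ extends $T$ to weight $n$.

The light terms of $R$ have total weight at most $m\cdot n/m=n$, so we may
assume that their values form a zero-sum free sequence. Its length is at
least $m-\lfloor(m+1)/4\rfloor\ge2m/3$. By Lemma~\ref{lem:free}, some
value $y$ occurs in it at least $m+1-2M>m/2$ times. Then $\ord(y)>m/2$,
and $y$ generates $C_m$.

Let the terms of $R$ have weights $d_i$ and values $c_iy$, where
$c_i\in[1,m]$. Since $c_iy\in d_iC_m$, we have $\gcd(d_i,m)\mid c_i$.
As $d_i\mid n$, it follows that
\[
d_i\le\frac nm\gcd(d_i,m)\le\frac nm\,c_i.
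\]
Hence any set of terms whose $c_i$ add up to $m$ gives the required $T$.
Such a set exists because more than $m/2$ of the $c_i$ equal $1$. If some
$c_i$ exceeds $m/2$, add $m-c_i$ ones to it. Otherwise, in increasing
order, each $c_i$ is at most one more than the sum of its predecessors, so
every integer from $0$ to $\sum_ic_i\ge m$ is a subset sum.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:weighted}.}
Let $S$ be a counterexample with $n$ as small as possible. By
Lemma~\ref{lem:heavy}, it has $M\le(m+1)/4$ heavy terms. We shall find a
complete subsequence of weight at least $n/2-1$ in a translate of $S$,
which contradicts Lemma~\ref{lem:completion}.

Let $N$ be the number of terms of weight $1$. If $N\ge m+n/2-2$, translate
$S$ so that $(0,1)$ is a most frequent one among them.
Lemma~\ref{lem:greedy} gives a complete subsequence of weight at least
$N-(m-1)\ge n/2-1$. This settles the cases $n$ odd and $4\mid n$, because
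there $N=n+m-1-M\ge m+n/2-2$.

We are left with $n=2m$, $m$ odd and $N\le2m-3$. The number of terms of
weight $2$ is then
\[
b=3m-1-M-N\ge m+2-M.
\]
Represent the values of the terms of weight $1$ by integers
$0\le a_1\le\cdots\le a_N\le m-1$, and pair $a_{2j-1}$ with $a_{2j}$ for
$1\le j\le N/2$. By a \emph{block} we mean one of these pairs or a term of
weight $2$. Let $V$ be the ordinary sequence of the sums of the blocks.
Every block has weight $2$, so $V$ has no zero-sum subsequence of length
$m$. Moreover,
\[
2|V|\ge2b+N-1=b+3m-2-M\ge4m-2M,
\]
so $|V|\ge5m/3-1$. By Lemma~\ref{lem:egz}(ii), two distinct elements each
occur in $V$ at least
\[
\mu=b+1-M\ge m+3-2M\ge\frac{m+5}{2}
\]
times. No element occurs $m$ times, so $m\ge7$ and $3M<m$. Consequently
\[
2\mu\ge(b+1-M)+(m+3-2M)>b+4,
\]
and one of the two elements, say $u$, is the sum of at least three pairs.
The integer sums of the pairs lie in $[0,2m-2]$, so two of these three
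pairs have the same integer sum. By the ordering, their four entries are
all equal to some $x$, and $u=2x$.

Translate $S$ by $x$. The blocks of sum $u$ become zero-sum, and one of
them becomes $(0,1)\cdot(0,1)$. By~\eqref{eq:extend} their product is
complete, and its weight is at least $2\mu>m=n/2$.
\hfill$\Box$

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{BEN} J.~D.~Bovey, P.~Erd\H{o}s and I.~Niven,
\emph{Conditions for a zero sum modulo $n$},
Canad. Math. Bull. \textbf{18} (1975), 27--29.

\bibitem{EGZ} P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv,
\emph{Theorem in the additive number theory},
Bull. Res. Council Israel \textbf{10F} (1961), 41--43.

\bibitem{Gao96} W.~Gao,
\emph{A combinatorial problem on finite abelian groups},
J. Number Theory \textbf{58} (1996), 100--103.

\bibitem{Gao97} W.~Gao,
\emph{An addition theorem for finite cyclic groups},
Discrete Math. \textbf{163} (1997), 257--265.

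\bibitem{Gao00} W.~Gao,
\emph{Zero sums in finite cyclic groups},
Integers \textbf{0} (2000), A12.

\bibitem{GHPS} W.~Gao, D.~Han, J.~Peng and F.~Sun,
\emph{On zero-sum subsequences of length $k\exp(G)$},
J. Combin. Theory Ser. A \textbf{125} (2014), 240--253.

\bibitem{GHJLW} W.~Gao, W.~Hui, X.~Jiang, Y.~Li and X.~Wang,
\emph{On zero-sum subsequences of cross number $1$},
Acta Arith. \textbf{219} (2025), 347--363.

\bibitem{GM} W.~Gao and Y.~Mu,
\emph{Zero-sum subsequences of cross number $1$ over cyclic groups},
arXiv:2611.23852.

\bibitem{LK} P.~Lemke and D.~Kleitman,
\emph{An addition theorem on the integers modulo $n$},
J. Number Theory \textbf{31} (1989), 335--345.

\bibitem{MQY} Y.~Mu, H.~Qi and W.~Yang,
\emph{Tiny zero-sum subsequences over finite abelian groups of rank two},
arXiv:2612.46627.

\bibitem{Qi} H.~Qi,
\emph{Direct and inverse results on zero-sum subsequences of cross number
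one}, arXiv:2612.28011.

\bibitem{Scherk} P.~Scherk,
\emph{Distinct elements in a set of sums} (solution to Problem 4466),
Amer. Math. Monthly \textbf{62} (1955), 46--47.

\bibitem{Yu} H.~B.~Yu,
\emph{A simple proof of a theorem of Bollob\'as and Leader},
Proc. Amer. Math. Soc. \textbf{131} (2003), 2639--2640.

\end{thebibliography}
\end{document}
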